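\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\sg}[1]{\big\|#1\big\|_{\psi_2}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A sharp Measure-Covariance theorem for Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario and Stecconi proved that the law of a smooth Gaussian random field on an $m$-dimensional manifold depends continuously on its covariance function, and that $\Cc^{r+2,r+2}$ convergence of covariances gives $\Cc^r$ convergence in law. We find the optimal quantitative form of these results.

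The Wasserstein distance between two fields in the $\Cc^r$ norm is controlled by the square root of the $\Cc^{t,t}$ distance between their covariances if and only if $t>r+\frac m4$, or $t=r+\frac m4$ and $r$ is not an integer. On bounded sets of $\Cc^{s,s}$, $s>r$, we determine the modulus of continuity up to constants, apart from a power of a logarithm in one borderline case.

The main tool is an analogue for couplings of Spencer's discrepancy theorem: two Gaussian vectors in $\R^n$ whose covariances differ entrywise by at most $\delta$ can be coupled at sup-distance $O(n^{1/4}\delta^{1/2})$. This is optimal, and jointly Gaussian couplings cannot achieve it. We also obtain rates for the probabilities of topological events, and we find the critical exponent in a question of Junnila, Saksman and Webb on H\"older classes.
\end{abstract}

\maketitle

\subsection*{Keywords} Gaussian measures $\cdot$ Smooth random fields $\cdot$ Limit probabilities $\cdot$ Couplings $\cdot$ Discrepancy.

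\tableofcontents

\section{Introduction}

\subsection{Overview}
The law of a centered Gaussian random field (GRF) $X\colon M\to\R^k$ is determined by its covariance function $K_X(p,q)=\E\{X(p)X(q)^T\}$. In applications one can usually estimate the covariance, while the questions of interest concern the law of $X$ in a space of differentiable maps. The Measure-Covariance theorem of Lerario and Stecconi \cite{LS} links the two: in the $\Cc^\infty$ topology the map from laws to covariances is a closed topological embedding. They show that its inverse is discontinuous in finite regularity, and their theorem on limit probabilities obtains convergence in law in $\Cc^r$ from convergence of covariances in $\Cc^{r+2,r+2}$. The proofs use compactness and give no rate.

This paper determines how continuous the inverse is. Theorem \ref{thm:1} says that it is H\"older continuous of exponent $\frac12$ with a loss of exactly $\frac14\dim M$ derivatives. Theorem \ref{thm:2} gives the optimal exponent when fewer derivatives are available, and Corollary \ref{cor:limit} is the resulting statement on limit probabilities. These results come from a multiscale version of Theorem \ref{thm:vec}, a sharp inequality for Gaussian vectors.

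\subsection{The distance between random maps}
Let $M$ be a compact smooth manifold of dimension $m\ge1$, possibly with boundary, and let $\N=\{0,1,\dots\}$. All Gaussian variables are centered. For real $r\geq 0$ we write $\|\cdot\|_r$ for the norm of $\Cc^r(M,\R^k)$, a H\"older space if $r\notin\N$. We write $\|\cdot\|_{t,t}$ for the norm of the space $\Cc^{t,t}$ of kernels with $t$ derivatives in each variable (see Section \ref{sec:spaces}). For continuous GRFs $X,Y$ set
\[
\W_r(X,Y)=\inf\E\{\|X-Y\|_r\},
\]
where the infimum is over all \emph{couplings}, that is, realizations of the two laws on one probability space. Our upper bounds hold for the stronger subgaussian norm
\[
\|Z\|_{\psi_2}=\inf\{c>0\colon \E\{e^{Z^2/c^2}\}\le2\}.
\]
In statements about fields, constants depend only on $M$, $k$ and the smoothness indices, unless we say otherwise.

\begin{thm}[Sharp Measure-Covariance]\label{thm:1}
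Let $r,t\ge0$. The following conditions are equivalent.
\begin{enumerate}[(I)]
\item\label{I} Either $t>r+\frac m4$, or $t=r+\frac m4$ and $r\notin\N$.
\item\label{II} There is $C$ such that any two continuous GRFs with $K_X-K_Y\in\Cc^{t,t}$ have a coupling with
\[
\sg{\,\|X-Y\|_r\,}\le C\,\|K_X-K_Y\|_{t,t}^{1/2}.
\]
\item\label{III} There is $C$ such that $\W_r(X,Y)\le C\|K_X-K_Y\|_{t,t}^{1/2}$ for all smooth GRFs $X,Y$.
\end{enumerate}
\end{thm}

Only the difference of the covariances enters in \ref{II}: the fields may be rough, degenerate and non-stationary. Convergence in law for the weak Whitney topology can be tested on compact domains. Hence Theorem \ref{thm:1} implies the continuity of the inverse map for $r=\infty$ proved in \cite{LS}, on noncompact manifolds as well.

Below the threshold $r+\frac m4$ we assume an a priori bound. For $0\le r<s$ and $0\le t\le s$, define
\[
\omega(\delta)=\sup\big\{\W_r(X,Y)\colon \|K_X\|_{s,s}\le1,\ \|K_Y\|_{s,s}\le1,\ \|K_X-K_Y\|_{t,t}\le\delta\big\}
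\]
and
\begin{equation}\label{eq:theta}
\theta=\frac12\min\left\{1,\ \frac{s-r}{s-t+\frac m4}\right\}.
\end{equation}

\begin{thm}[Modulus of continuity]\label{thm:2}
There are $c,C>0$ such that for all $\delta\in(0,\frac12]$
\[
c\,\delta^\theta\le\omega(\delta)\le C\,\delta^\theta,
\]
unless $r\in\N$ and $t=r+\frac m4$. In that case
\[
c\,\delta^{1/2}\left(\log\tfrac1\delta\right)^{1/4}\le\omega(\delta)\le C\,\delta^{1/2}\log\tfrac1\delta .
\]
The upper bounds hold for the $\psi_2$ norm of $\|X-Y\|_r$ under a suitable coupling. The lower bounds are attained by smooth fields.
\end{thm}

For example, if the covariances are bounded in $\Cc^{s,s}$ and uniformly $\delta$-close, the worst possible $\Cc^r$ distance has exact order $\delta^{(s-r)/(2s+m/2)}$. In the exceptional case we do not determine the power of the logarithm.

\begin{remark}
The closest quantitative results we know are the following. Dierickx, Nourdin, Peccati and Rossi \cite[Theorem 2.2]{DNPR} couple two smooth fields in a Sobolev space through the square roots of their covariance operators. Favaro, Hanin, Marinucci, Nourdin and Peccati \cite{FHMNP} extend this method. The resulting distance is of order $\delta^{1/4}$, the constant depends on further regularity of one covariance, and passing to $\Cc^r$ by Sobolev embedding costs more than $\frac m2$ derivatives. Beliaev and Maffucci \cite{BM} treat stationary fields, in terms of their spectral measures. Junnila, Saksman and Webb \cite[Theorem A]{JSW} couple two fields up to a H\"older continuous error when $K_X-K_Y$ has Sobolev regularity $H^{m+\e}$; see Corollary \ref{cor:jsw}. All these couplings are jointly Gaussian.
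\end{remark}

For $A\subset\Cc^r(M,\R^k)$ let $A_\e=\{f\colon \mathrm{dist}(f,A)\le\e\}$ and $A_{-\e}=\{f\colon \mathrm{dist}(f,A^c)>\e\}$.

\begin{cor}[Limit probabilities]\label{cor:limit}
Let $r\in\N$, $s>r$, $0\le t\le s$ and $t\neq r+\frac m4$. Let $X_d$ be $\Cc^r$ GRFs with covariances $K_d$, and let $K\in\Cc^{s,s}$. Assume that $\|K_d\|_{s,s},\|K\|_{s,s}\le1$ and $\|K_d-K\|_{t,t}\le\delta_d$, where $0<\delta_d\le\frac12$ and $\delta_d\to0$. Then $K$ is the covariance of a $\Cc^r$ GRF $X$, and for every Borel set $A$ and every $\e>0$
\[
\P(X\in A_{-\e})-2e^{-c\e^2/\delta_d^{2\theta}}\le\P(X_d\in A)\le\P(X\in A_\e)+2e^{-c\e^2/\delta_d^{2\theta}}.
\]
\end{cor}

Letting $d\to\infty$ and then $\e\to0$ gives the theorem on limit probabilities of \cite{LS}, with any $s>r$ in place of $r+2$. That qualitative improvement also follows from the H\"older form of Kolmogorov's theorem, which is mentioned in \cite{LS} with reference to \cite[Section A.9]{NS}. The new content is the rate, which is optimal for $\W_r$ by Theorem \ref{thm:2}.

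\subsection{Couplings of Gaussian vectors}
The number $\frac m4$ comes from the following finite dimensional result.

\begin{thm}\label{thm:vec}
There are universal constants $c,C>0$ with the following property. Let $d_1\ge\dots\ge d_n>0$ and $w=\max_i i^{1/4}d_i$. If two covariance matrices satisfy $|A_{ij}-B_{ij}|\le d_id_j$ for all $i,j$, then $\xi\sim N(0,A)$ and $\eta\sim N(0,B)$ have a coupling with
\[
\sg{\,|\xi-\eta|_\infty}\le Cw.
\]
Conversely, for each such $d_1,\dots,d_n$ there are $A,B$ as above for which every coupling has $\E\{|\xi-\eta|_\infty\}\ge cw$.
\end{thm}

If $|A_{ij}-B_{ij}|\le\delta$, the bound is $Cn^{1/4}\delta^{1/2}$. The known bounds through the operator or Frobenius norm of $A-B$ (see \cite{CMU1,CMU2}) give $(n\delta\log n)^{1/2}$ under this hypothesis. The absence of a logarithm is what yields the endpoint in Theorem \ref{thm:1} and the matching bounds in Theorem \ref{thm:2}. Jointly Gaussian couplings can lose a factor $\sqrt{\log n}$, as we show in Section \ref{sec:add}.

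\begin{remark}
Removing $\sqrt{\log n}$ from a union bound is the phenomenon in Spencer's theorem \cite{Spencer}, whose sharpness is also shown by Hadamard matrices. We build $\xi$ and $\eta$ from many small increments, and couple each pair of increments so that the currently largest coordinates of the difference move least. To control this walk we use a barrier function equivalent to the $\ell_q$-regularized maximum of \cite{ALO}, which Pesenti and Vladu \cite{PV} applied to discrepancy. Couplings built from adapted Gaussian increments appear in \cite{EMZ}. The device of adding independent Gaussian terms to two fields so that their laws agree is taken from \cite{JSW}.
\end{remark}

\subsection{Topological events and decompositions of fields}
Let $\mathcal U\subset\Cc^1(M,\R^k)$ be the open set of maps having $0$ as a regular value. If $\de M=\emptyset$, the isotopy class of $f^{-1}(0)$ is locally constant on $\mathcal U$. So any condition on this class defines a union of connected components of $\mathcal U$.

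\begin{cor}\label{cor:top}
Let $\de M=\emptyset$ and $t>1+\frac m4$. Let $X$ be a $\Cc^2$ GRF whose jet $j^1_pX$ is nondegenerate at every $p$. There is $C=C(X,t)$ such that, for every $\Cc^1$ GRF $Y$ with $\|K_X-K_Y\|_{t,t}\le\delta\le\frac12$, $\delta>0$, and every union $A$ of components of $\mathcal U$,
\[
|\P(X\in A)-\P(Y\in A)|\le C\delta^{1/2}\left(\log\tfrac1\delta\right)^{(m+k+1)/2}.
\]
\end{cor}

We do not claim that this last rate is optimal.

Junnila, Saksman and Webb ask in \cite[Remark 3.5]{JSW} what becomes of their Theorem A in other scales of spaces, including the H\"older scale. Their result covers differences of class $\Cc^\sigma$ with $\sigma>m$. The critical exponent is $\frac m2$.

\begin{cor}\label{cor:jsw}
Let $U\subset\R^m$ be open and $\alpha\in\R$. Let $X,Y$ be Gaussian random elements of $H^\alpha_{loc}(U)$, with locally integrable covariance kernels whose difference is locally $\Cc^\sigma$ on $U\times U$. If $\sigma>\frac m2$, then on each $U'\Subset U$ there is a jointly Gaussian coupling such that almost surely $X-Y\in\Cc^r(U')$ for all $r<\frac\sigma2-\frac m4$. For each $\sigma<\frac m2$ there are such fields, supported in a fixed compact subset of $U=\R^m$, for which $X-Y\notin L^2$ almost surely under every coupling.
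\end{cor}

\section{Preliminaries}

\subsection{Spaces of maps and kernels}\label{sec:spaces}
Fix finitely many embeddings $Q$ of the closed unit disk of $\R^m$ into $M$, such that the interiors in $M$ of their images cover $M$. For $\sigma\ge0$ let $\Lambda_\sigma$ consist of the functionals
\[
f\mapsto\de_\alpha(f^i\circ Q)(x),\qquad|\alpha|\le\lfloor\sigma\rfloor,
\]
together with, if $\sigma\notin\N$, the functionals
\[
f\mapsto\frac{\de_\alpha(f^i\circ Q)(x)-\de_\alpha(f^i\circ Q)(x')}{|x-x'|^{\sigma-\lfloor\sigma\rfloor}},\qquad|\alpha|=\lfloor\sigma\rfloor,\ x\ne x'.
\]
Let $f\colon M\to\R^k$ be of class $\Cc^{\lfloor\sigma\rfloor}$, and let $K\colon M\times M\to\R^{k\times k}$ have continuous mixed derivatives of order up to $\lfloor\sigma\rfloor$ in each variable. We set
\[
\|f\|_\sigma=\sup_{\lambda\in\Lambda_\sigma}|\lambda f|,\qquad
\|K\|_{\sigma,\sigma}=\sup_{\lambda,\mu\in\Lambda_\sigma}|(\lambda\otimes\mu)K|,
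\]
where $\lambda$ acts on the first variable and index of $K$, and $\mu$ on the second. For other $f$ and $K$ the norms are $+\infty$. For integer $\sigma$ these norms are equivalent to those of \cite{LS}.

\subsection{Discretization}
The next lemma is standard Littlewood--Paley theory, in the form we need.

\begin{lemma}\label{lem:disc}
Let $S\in\N$. There are $N_0\in\N$ and, for each $j\in\N$, a set $\Ll_j$ of at most $N_02^{jm}$ continuous linear functionals on $\Cc^0(M,\R^k)$ such that, writing $[f]_j=\max_{L\in\Ll_j}|Lf|$:
\begin{enumerate}[(a)]
\item $[f]_j\le C2^{-j\sigma}\|f\|_\sigma$ for $0\le\sigma\le S$;
\item $\|f\|_r\le C\sum_j2^{jr}[f]_j$ for all $r\ge0$, and $\|f\|_r\le C\sup_j2^{jr}[f]_j$ if $r\notin\N$;
\item $|(L\otimes L')K|\le C2^{-(j+l)\sigma}\|K\|_{\sigma,\sigma}$ for $L\in\Ll_j$, $L'\in\Ll_l$ and $0\le\sigma\le S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply each component of $f$ by the members of a finite smooth partition of unity subordinate to charts, and read each product $g$ in its chart. In a boundary chart, extend $g$ from $\{x_m\ge0\}$ by
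\[
g(x',-x_m)=\sum_{l=1}^{S+1}c_l\,g(x',lx_m),\qquad\text{where }\sum_lc_l(-l)^h=1\text{ for }0\le h\le S.
\]
After scaling, these compactly supported functions can be viewed on the torus $\T^m$. We get finitely many linear operators $T_a\colon\Cc^\sigma(M,\R^k)\to\Cc^\sigma(\T^m)$, bounded for $0\le\sigma\le S$, with $\|f\|_r\le C\max_a\|T_af\|_r$.

Let $g=\sum_{j\ge0}\Delta_jg$ be the Littlewood--Paley decomposition on $\T^m$. The following inequalities are classical (see \cite[Chapter 2]{BCD}):
\begin{gather*}
\|\Delta_jg\|_\infty\le C2^{-j\sigma}\|g\|_\sigma,\qquad
\|\nabla\Delta_jg\|_\infty\le C2^j\|\Delta_jg\|_\infty,\\
\|g\|_r\le C\sum_j2^{jr}\|\Delta_jg\|_\infty .
\end{gather*}
In the last one the sum can be replaced by a supremum if $r\notin\N$. By the second one, $\|\Delta_jg\|_\infty\le2\max_{\Gamma_j}|\Delta_jg|$ for a grid $\Gamma_j$ of mesh $c2^{-j}$. Thus (a) and (b) hold for the functionals $f\mapsto\Delta_jT_af(x)$, $x\in\Gamma_j$.

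For (c), let $g$ be the map obtained by applying $L$ to the first variable of $K$. Since $L$ is integration against a finite measure, we may differentiate under the integral. For $\mu\in\Lambda_\sigma$, part (a) gives
\[
|\mu g|=|L(\mu_yK)|\le C2^{-j\sigma}\|\mu_yK\|_\sigma\le C2^{-j\sigma}\|K\|_{\sigma,\sigma}.
\]
Now apply (a) to $L'g$.
\end{proof}

Let $I$ be the disjoint union of the $\Ll_j$. By (b), the continuous map $f\mapsto(Lf)_{L\in I}$ from $\Cc^0(M,\R^k)$ to $\R^I$ is injective. By the Lusin--Souslin theorem it has a Borel image and a Borel inverse. Hence every coupling of the Gaussian families $(LX)_{L\in I}$ and $(LY)_{L\in I}$ comes from a coupling of $X$ and $Y$. Moreover $\E\{LX\cdot L'X\}=(L\otimes L')K_X$, by Fubini's theorem.

\subsection{A Gaussian coupling}
In the following lemma the $d_i$ need not be monotone. We are therefore free to choose the order of the coordinates, and those listed first are coupled best.

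\begin{lemma}\label{lem:rank}
Let $A,B$ be $n\times n$ covariance matrices with $|A_{ij}-B_{ij}|\le d_id_j$, where $d_i>0$. There is a jointly Gaussian coupling of $\xi\sim N(0,A)$ and $\eta\sim N(0,B)$, whose covariance is a Borel function of $(A,B,d)$, such that
\[
\E\{(\xi_i-\eta_i)^2\}\le6\sqrt i\,d_i^2\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
By rescaling the coordinates we may take $d_i=1$. Let $D=A-B$. Let $c_j$ be the vector whose $i$-th entry is $0$ for $i<j$, $\frac12D_{jj}$ for $i=j$, and $D_{ij}$ for $i>j$. Then $D=\sum_j(c_je_j^T+e_jc_j^T)$. Put
\[
P=\sum_j\big(j^{1/2}e_je_j^T+j^{-1/2}c_jc_j^T\big).
\]
Then $P_{ii}\le\sqrt i+\sum_{j\le i}j^{-1/2}\le3\sqrt i$, and
\[
P\pm D=\sum_j\big(j^{1/4}e_j\pm j^{-1/4}c_j\big)\big(j^{1/4}e_j\pm j^{-1/4}c_j\big)^T\ge0.
\]
The matrix $\Sigma=A+\frac12(P-D)=B+\frac12(P+D)$ thus dominates $A$ and $B$. Let $\Sigma^+$ be its pseudoinverse. Take independent $G\sim N(0,\Sigma)$ and $g,g'\sim N(0,\mathrm{Id})$, and set
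\[
\xi=A\Sigma^+G+(A-A\Sigma^+A)^{1/2}g,\qquad
\eta=B\Sigma^+G+(B-B\Sigma^+B)^{1/2}g'.
\]
Since $0\le A\le\Sigma$, the square root is defined and $\E\{\xi\xi^T\}=\E\{\xi G^T\}=A$. So $G-\xi$ has covariance $\frac12(P-D)$. Likewise $\eta\sim N(0,B)$, and $G-\eta$ has covariance $\frac12(P+D)$. Therefore
\[
\E\{(\xi_i-\eta_i)^2\}\le(P-D)_{ii}+(P+D)_{ii}\le6\sqrt i.\qedhere
\]
\end{proof}

\subsection{A smooth maximum}
Given $n\ge1$, $a,R>0$ and $z\in\R^n$, let $\Phi(z)$ be the unique number greater than $\max_iz_i$ such that
\begin{equation}\label{eq:phi}
\sum_{i=1}^n\left(\frac R{\Phi(z)-z_i}\right)^a=n.
\end{equation}
Let $\rho(i)\in\{1,\dots,n\}$ be the position of $z_i$ when the coordinates are listed in decreasing order, ties being broken by the index.

\begin{lemma}\label{lem:phi}
The function $\Phi$ is smooth, $\Phi(0)=R$, and its second and third derivatives are bounded. The gradient $p=\nabla\Phi(z)$ is a probability vector, and
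\[
D^2\Phi(z)[v,v]\le\frac{2(a+1)}R\sum_ip_i\left(\frac n{\rho(i)}\right)^{1/a}\big(v_i^2+\langle p,v\rangle^2\big).
\]
\end{lemma}

\begin{proof}
Smoothness follows from the implicit function theorem. Write $x_i=\Phi(z)-z_i$. Differentiating \eqref{eq:phi} once and twice gives
\[
p_i=\frac{x_i^{-a-1}}{\sum_lx_l^{-a-1}},\qquad
D^2\Phi(z)[v,v]=(a+1)\sum_i\frac{p_i}{x_i}\big(v_i-\langle p,v\rangle\big)^2 .
\]
At least $\rho(i)$ terms of \eqref{eq:phi} are as large as the $i$-th. Hence $1/x_i\le(n/\rho(i))^{1/a}/R$, which proves the inequality. The Hessian is a polynomial in the bounded functions $p_i$ and $1/x_i$. These have bounded gradients, so the third derivatives are bounded too.
\end{proof}

\section{Proof of the upper bounds in Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:vec}}

\subsection{The adaptive coupling}

\begin{prop}\label{prop:main}
Let $I$ be the disjoint union of finite sets $I_j$, $j\in\N$. Let $n_j$ be positive integers with $n_j\ge2|I_j|$ and $n_{j+1}\ge2n_j$. Let $\xi,\eta$ be Gaussian families indexed by $I$ such that, for some $d_j>0$,
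\begin{equation}\label{eq:hyp}
|\E\{\xi_i\xi_{i'}\}-\E\{\eta_i\eta_{i'}\}|\le d_jd_l\qquad\text{for }i\in I_j,\ i'\in I_l.
\end{equation}
Define $\kappa$ and $w_j$ in either of the following ways.
\begin{enumerate}[(a)]
\item Set $\kappa=1$ and $w_j=n_j^{1/4}d_j$.
\item Given $b_j>0$ with $\E\{\xi_i^2\},\E\{\eta_i^2\}\le b_j^2$ for $i\in I_j$, take any $\kappa\in(0,1]$ and set
\[
w_j=\min\big\{n_j^{1/4}d_j,\ (n_j^{1/4}d_j)^\kappa b_j^{1-\kappa}\big\}.
\]
\end{enumerate}
Then there is a coupling for which
\[
\Theta=\sup_j\ w_j^{-1}\max_{i\in I_j}|\xi_i-\eta_i|
\]
satisfies $\|\Theta\|_{\psi_2}\le C_\kappa$, a constant depending only on $\kappa$.
\end{prop}

\begin{proof}
Add to level $j$ the pairs of variables $(-\xi_i,-\eta_i)$, $i\in I_j$, and enough zero variables to have $|I_j|=n_j$. The hypotheses are preserved, and it now suffices to bound $\max_{I_j}(\xi_i-\eta_i)$. Until Step 3 we keep only the levels $j\le J$, for a fixed $J$. Put
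\[
a=4/\kappa,\qquad R_j=\sqrt{34(a+1)}\,w_j .
\]
Let $\Phi_j(z)$ be the function \eqref{eq:phi} of the coordinates $(z_i)_{i\in I_j}$, with parameters $n_j,a,R_j$. Denote by $p^j=p^j(z)$ its gradient and by $\rho_j(i)$ the positions within level $j$.

\smallskip\noindent\emph{Step 1: a Gaussian coupling for each state $z$.}
For each level $j$ consider these $n_j+1$ functionals, each with a label $\rho$:
\begin{itemize}
\item the coordinates $v\mapsto v_i$, $i\in I_j$, with label $\rho=\rho_j(i)$;
\item the functional $v\mapsto\langle p^j,v\rangle$, with label $\rho=1$.
\end{itemize}
List the functionals of all levels by increasing value of $n_j\rho$, breaking ties by a fixed rule. For $T>0$, the number of those with $n_j\rho\le T^2$ is at most
\[
2\sum_j\min\left\{n_j,\frac{T^2}{n_j}\right\}=2\sum_{n_j\le T}n_j+2\sum_{n_j>T}\frac{T^2}{n_j}\le8T,
\]
because $n_{j+1}\ge2n_j$. So a functional of level $j$ and label $\rho$ has position at most $8(n_j\rho)^{1/2}$ in the list.

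Each functional is a convex combination of coordinates of a single level. The images of $\xi$ and $\eta$ under the list therefore still satisfy \eqref{eq:hyp}, and we apply Lemma \ref{lem:rank} to them. The list contains all the coordinates, and the linear relations among its entries hold almost surely under each marginal. We thus obtain a jointly Gaussian coupling $\pi_z$ of $\xi$ and $\eta$, whose covariance is Borel in $z$. Let $v=\xi-\eta$ under $\pi_z$. For a functional $\ell$ of level $j$ and label $\rho$,
\[
\E\{\ell(v)^2\}\le6\sqrt8\,(n_j\rho)^{1/4}d_j^2\le17\,(n_j^{1/4}d_j)^2\left(\frac\rho{n_j}\right)^{1/4}.
\]
In case (b) we also have $\E\{\ell(v)^2\}\le4b_j^2$. Using $\rho\le n_j$ and $\min\{x,y\}\le x^\kappa y^{1-\kappa}$, we get in both cases
\begin{equation}\label{eq:var}
\E\{\ell(v)^2\}\le17\,w_j^2\left(\frac\rho{n_j}\right)^{1/a}.
\end{equation}
Inserting \eqref{eq:var} in Lemma \ref{lem:phi}, we find that for all $j\le J$ simultaneously
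\begin{equation}\label{eq:drift}
\E\{D^2\Phi_j(z)[v,v]\}\le\frac{68(a+1)w_j^2}{R_j}=2R_j,\qquad
\E\{\langle p^j,v\rangle^2\}\le17\,w_j^2n_j^{-1/a}.
\end{equation}

\smallskip\noindent\emph{Step 2: the walk.}
Fix $N\ge1$ and let $Z_0=0$. For $0\le h<N$, conditionally on the past, draw $(\xi^h,\eta^h)$ from $\pi_{Z_h}$ and set
\[
v^h=\xi^h-\eta^h,\qquad Z_{h+1}=Z_h+N^{-1/2}v^h .
\]
The conditional law of $\xi^h$ given the past is always the law of $\xi$. So the $\xi^h$ are independent copies of $\xi$, and likewise the $\eta^h$ are independent copies of $\eta$. Hence $N^{-1/2}\sum_h(\xi^h,\eta^h)$ is a coupling of $\xi$ and $\eta$, with difference $Z_N$.

By Taylor's formula and Lemma \ref{lem:phi},
\[
\Phi_j(Z_N)=R_j+V_N+\frac1{2N}\sum_hD^2\Phi_j(Z_h)[v^h,v^h]+O\Big(N^{-3/2}\sum_h|v^h|^3\Big),
\]
where $V_N=N^{-1/2}\sum_h\langle p^j(Z_h),v^h\rangle$. In this step the implied constants may depend on everything except $N$.

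The moments of $v^h$ are bounded uniformly in $h$ and $N$, since the marginals are fixed. So the remainder is $O(N^{-1/2})$ in $L^1$. The second order term differs from the sum of its conditional expectations by a sum of martingale differences, of $L^2$ norm $O(N^{-1/2})$. By \eqref{eq:drift},
\begin{equation}\label{eq:walk}
\max_{i\in I_j}(Z_N)_i\le\Phi_j(Z_N)\le2R_j+V_N+\mathcal E_N,\qquad\E\{|\mathcal E_N|\}=O(N^{-1/2}).
\end{equation}
The terms of $V_N$ are conditionally centered Gaussian, with variance at most $17w_j^2n_j^{-1/a}/N$. Thus $\E\{e^{\lambda V_N}\}\le\exp(\frac{17}2\lambda^2w_j^2n_j^{-1/a})$ for all $\lambda$, and
\begin{equation}\label{eq:mart}
\P(V_N>x)\le\exp\left(-\frac{x^2n_j^{1/a}}{34\,w_j^2}\right)\qquad\text{for }x>0.
\end{equation}

\smallskip\noindent\emph{Step 3: passage to the limit.}
Couplings with fixed marginals form a tight family, so a subsequence converges narrowly as $N\to\infty$. Apply the Portmanteau theorem for open sets, together with \eqref{eq:walk} and \eqref{eq:mart}. The limit coupling satisfies, for all $j\le J$ and $u>0$,
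\begin{equation}\label{eq:tail}
\P\Big(\max_{i\in I_j}(\xi_i-\eta_i)>2R_j+6w_ju\Big)\le\exp\big(-n_j^{1/a}u^2\big).
\end{equation}
Extend this coupling to all levels using the conditional laws of the remaining variables, and take a narrow limit in $\R^I\times\R^I$ along a sequence $J\to\infty$. Then \eqref{eq:tail} holds for all $j$. Since $n_j\ge2^j$, for $u\ge1$ we get
\[
\P\Big(\Theta>2\sqrt{34(a+1)}+6u\Big)\le\sum_j\exp\big(-2^{j/a}u^2\big)\le e^{-u^2}\sum_j\exp\big(1-2^{j/a}\big).
\]
The last series converges, and the bound on $\|\Theta\|_{\psi_2}$ follows.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:vec}}
Let $I_j=\{i\le n\colon2^j\le i<2^{j+1}\}$ and $n_j=2^{j+1}$. For $i\in I_j$ we have $d_i\le w2^{-j/4}$. Proposition \ref{prop:main}(a) therefore applies with $w_j=2^{1/4}w$ for all $j$.\qed

\subsection{Proof that \ref{I} implies \ref{II} in Theorem \ref{thm:1}}\label{sec:upper}
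Let $\delta=\|K_X-K_Y\|_{t,t}$. If $\delta=0$ the laws coincide, so assume $\delta>0$. Use Lemma \ref{lem:disc} with $S\ge t$, and set
\[
I_j=\Ll_j,\qquad n_j=2N_02^{jm},\qquad\xi_L=LX,\qquad\eta_L=LY .
\]
By Lemma \ref{lem:disc}(c), condition \eqref{eq:hyp} holds with $d_j=C\delta^{1/2}2^{-jt}$. Proposition \ref{prop:main} gives a coupling of $X$ and $Y$ with $[X-Y]_j\le\Theta w_j$ for all $j$. By Lemma \ref{lem:disc}(b),
\begin{equation}\label{eq:sum}
\sg{\,\|X-Y\|_r\,}\le
\begin{cases}
C\sum_j2^{jr}w_j&\text{for all }r,\\[2pt]
C\sup_j2^{jr}w_j&\text{if }r\notin\N.
\end{cases}
\end{equation}
In case (a) of the proposition, $2^{jr}w_j=C\delta^{1/2}2^{j(r+m/4-t)}$. Under \ref{I}, one of the two bounds in \eqref{eq:sum} is at most $C\delta^{1/2}$.\qed

The implication from \ref{II} to \ref{III} is immediate.

\subsection{The upper bounds in Theorem \ref{thm:2}}
Set
\begin{equation}\label{eq:bg}
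\beta=s-r>0,\qquad\gamma=s-t+\tfrac m4>0,\qquad\text{so that }\gamma-\beta=r+\tfrac m4-t.
\end{equation}
If $\gamma<\beta$, then $\theta=\frac12$ and Section \ref{sec:upper} applies. Assume $\gamma\ge\beta$, and define the real number $J>0$ by $2^{-J\gamma}=\delta^{1/2}$. Then $2^{-J\beta}=\delta^\theta$.

Repeat the argument of Section \ref{sec:upper} with $S\ge s$, now using case (b) of Proposition \ref{prop:main} with $\kappa=\beta/(2\gamma)$. By Lemma \ref{lem:disc}(c) we may take $b_j=C2^{-js}$, while $n_j^{1/4}d_j=C2^{-js}2^{(j-J)\gamma}$. Therefore
\[
2^{jr}w_j\le C\delta^\theta\cdot
\begin{cases}
2^{-(J-j)(\gamma-\beta)}&\text{if }j\le J,\\
2^{-(j-J)\beta/2}&\text{if }j>J.
\end{cases}
\]
If $\gamma>\beta$, the sum over $j$ is at most $C\delta^\theta$. If $\gamma=\beta$, the supremum is at most $C\delta^{1/2}$ and the sum is at most $C(J+1)\delta^{1/2}\le C\delta^{1/2}\log\frac1\delta$. We conclude by \eqref{eq:sum}.\qed

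\section{Proof of the lower bounds in Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:vec}}

\subsection{The lower bound in Theorem \ref{thm:vec}}\label{sec:had}
For $n$ a power of $2$, let $H_n$ be the $n\times n$ tensor power of $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, with $H_1=(1)$. It is symmetric and orthogonal, its entries are $\pm n^{-1/2}$, and its trace is zero if $n\ge2$.

Let $H$ be any symmetric orthogonal $n\times n$ matrix with nonnegative trace. Then $\Pi_\pm=\frac12(\mathrm{Id}\pm H)$ are complementary orthogonal projections, $\Pi_+-\Pi_-=H$, and $\Pi_+$ has rank at least $n/2$. We call $\xi\sim N(0,\Pi_+)$, $\eta\sim N(0,\Pi_-)$ \emph{the pair associated with $H$}. The two vectors lie in orthogonal subspaces. So under every coupling, with $|\cdot|$ the Euclidean norm,
\begin{equation}\label{eq:orth}
|\xi-\eta|\ge|\xi|,\qquad\E\{|\xi-\eta|_\infty\}\ge n^{-1/2}\,\E\{|\xi|\}\ge c.
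\end{equation}

In the setting of Theorem \ref{thm:vec}, choose $i$ with $w=i^{1/4}d_i$, and a power of two $n'$ with $i/2<n'\le i$. Take the pair associated with $H_{n'}$, multiply it by $d_i(n')^{1/4}$, and complete it with zeros. The nonzero entries of $A-B$ are $\pm d_i^2$ and have both indices at most $i$, so the hypothesis holds. By \eqref{eq:orth}, every coupling has $\E\{|\xi-\eta|_\infty\}\ge cw$.\qed

\subsection{Examples with one scale}\label{sec:one}
We work in a coordinate cube $[0,1]^m$ in the interior of $M$, and use only the first component of $\R^k$. Fix a nonzero smooth function $\f$ with compact support in $(0,1)^m$ and $\int\f=0$. For $\nu\in\{0,\dots,2^j-1\}^m$ and $z\in\R^{2^{jm}}$ put
\[
\f_{j\nu}(x)=\f(2^jx-\nu),\qquad F_jz=\sum_\nu z_\nu\f_{j\nu}.
\]
By scaling, $\|\f_{j\nu}\|_\sigma\le C2^{j\sigma}$ and $\|F_jz\|_r\ge c2^{jr}|z|_\infty$.

A functional $\lambda\otimes\mu$ with $\lambda,\mu\in\Lambda_\sigma$ involves derivatives at no more than four points of $M\times M$. So if finitely many smooth kernels $G_i=f_i\otimes g_i$ have pairwise disjoint supports, then
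\begin{equation}\label{eq:disj}
\Big\|\sum_iG_i\Big\|_{\sigma,\sigma}\le4\max_i\|f_i\|_\sigma\|g_i\|_\sigma.
\end{equation}

Let $\xi,\eta$ be the pair associated with $H_{2^{jm}}$, and let $X=\e F_j\xi$ and $Y=\e F_j\eta$. The entries of $\Pi_\pm$ are at most $1$ in absolute value. By \eqref{eq:disj} and \eqref{eq:orth},
\begin{gather*}
\|K_X\|_{s,s},\ \|K_Y\|_{s,s}\le C\e^22^{2js},\qquad
\|K_X-K_Y\|_{t,t}\le C\e^22^{2j(t-m/4)},\\
\W_r(X,Y)\ge c\e2^{jr}.
\end{gather*}
Letting $j\to\infty$ shows that \ref{III} fails if $t<r+\frac m4$.

For Theorem \ref{thm:2}, use the notation \eqref{eq:bg} and let $c_0$ be a small constant. The choice $j=0$, $\e=c_0\delta^{1/2}$ gives $\omega(\delta)\ge c\delta^{1/2}$. Next take the least $j$ with $2^{-j\gamma}\le\delta^{1/2}$, and $\e=c_02^{-js}$. This gives $\omega(\delta)\ge c2^{-j\beta}\ge c'\delta^{\beta/(2\gamma)}$. Together the two bounds say that $\omega(\delta)\ge c\delta^\theta$.

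\subsection{The borderline case}
Let $r\in\N$ and $t=r+\frac m4$. We superpose many scales, arranging that their contributions to $K_X-K_Y$ have disjoint supports.

Let $h\ge1$ and $L=2^{hm}$. Index the $L$ dyadic subcubes of side $2^{-h}$, which we call \emph{cells}, by the group $G=(\mathbb Z/2)^{hm}$. Let $g\mapsto j_g$ be a bijection from $G$ onto $\{h+q,h+2q,\dots,h+Lq\}$, where the integer $q$ is chosen below, and put $N_g=2^{j_gm}$. Each cell contains $N_g/L$ of the functions $\f_{j_g\nu}$. Grouping the indices $\nu$ by cells, define
\[
H^g=P_g\otimes H_{N_g/L},
\]
where $P_g$ is the matrix of the involution $a\mapsto a+g$ of $G$. The matrix $H^g$ is symmetric and orthogonal, with trace zero. Its nonzero entries are $\pm(L/N_g)^{1/2}$, and they join cells $a,a'$ with $a+a'=g$. Let $\xi^g,\eta^g$ be the associated pairs, independent for different $g$, and set
\[
X=\e\sum_g2^{-j_gr}F_{j_g}\xi^g,\qquad Y=\e\sum_g2^{-j_gr}F_{j_g}\eta^g.
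\]

A pair of cells determines $g$. Hence the nonzero terms of
\[
K_X-K_Y=\e^2\sum_g2^{-2j_gr}\sum_{\nu,\nu'}H^g_{\nu\nu'}\,\f_{j_g\nu}\otimes\f_{j_g\nu'}
\]
have disjoint supports. We apply \eqref{eq:disj} to this sum, and to each scale of $K_X$ and $K_Y$. Since $t=r+\frac m4$, we get, for $s>r$,
\begin{equation}\label{eq:b1}
\|K_X-K_Y\|_{t,t}\le C\e^2L^{1/2},\qquad
\|K_X\|_{s,s},\ \|K_Y\|_{s,s}\le C\e^22^{2(h+Lq)(s-r)}.
\end{equation}

Now take any coupling. We have $\de_1^r(X-Y)=\e\sum_gu_g$, where
\[
u_g(x)=\sum_\nu(\xi^g-\eta^g)_\nu\,(\de_1^r\f)(2^{j_g}x-\nu).
\]
Disjointness of supports and \eqref{eq:orth} give
\[
\|u_g\|_{L^2}\ge cN_g^{-1/2}|\xi^g|,\qquad\|\nabla u_g\|_{L^2}\le C2^{j_g}\|u_g\|_{L^2}.
\]
The function $u_{g'}$ has mean zero on each dyadic cube of side $2^{-j_{g'}}$. If $j_g<j_{g'}$, the Poincar\'e inequality for $u_g$ on these cubes yields
\[
|\langle u_g,u_{g'}\rangle_{L^2}|\le C2^{j_g-j_{g'}}\|u_g\|_{L^2}\|u_{g'}\|_{L^2}.
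\]
We can therefore fix $q$, depending only on $\f$ and $r$, so that
\[
\Big\|\sum_gu_g\Big\|_{L^2}^2\ge\frac12\sum_g\|u_g\|_{L^2}^2\ge\frac1{2L}\Big(\sum_g\|u_g\|_{L^2}\Big)^2.
\]
Taking square roots and expectations, we obtain
\begin{equation}\label{eq:b2}
\W_r(X,Y)\ge c\e L^{1/2}.
\end{equation}

By \eqref{eq:b1} and \eqref{eq:b2}, $\W_r(X,Y)\ge cL^{1/4}\|K_X-K_Y\|_{t,t}^{1/2}$ with $L$ arbitrarily large. So \ref{III} fails in this case too, and Theorem \ref{thm:1} is proved.

For Theorem \ref{thm:2} and small $\delta$, take the largest $h$ with $2^{2(h+Lq)(s-r)}\le1/\delta$. Then $L\ge c\log\frac1\delta$. With $\e^2=c_0\delta L^{-1/2}$ the fields are admissible by \eqref{eq:b1}, and \eqref{eq:b2} gives $\omega(\delta)\ge c\delta^{1/2}L^{1/4}$. For $\delta$ bounded away from $0$, the bound follows from Section \ref{sec:one}.\qed

\subsection{Addendum: jointly Gaussian couplings do not suffice}\label{sec:add}
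For the pair associated with $H_n$, Theorem \ref{thm:vec} gives a coupling with $\E\{|\xi-\eta|_\infty\}\le C$.

\begin{prop}
For $n\ge8$, every jointly Gaussian coupling of this pair has $\E\{|\xi-\eta|_\infty\}\ge c\sqrt{\log n}$.
\end{prop}

\begin{proof}
Let $Z=\xi-\eta$, and let $u_1,\dots,u_{n/2}$ be an orthonormal basis of the range of $\Pi_+$. The variables $\langle u_a,Z\rangle=\langle u_a,\xi\rangle$ are orthonormal in $L^2(\P)$. For a subspace $F\subset L^2(\P)$ of dimension at most $n/4$, it follows that
\[
\sum_i\mathrm{dist}(Z_i,F)^2\ge\sum_a\mathrm{dist}(\langle u_a,Z\rangle,F)^2\ge\frac n2-\dim F\ge\frac n4.
\]
So some $Z_i$ is at distance at least $\frac12$ from $F$. By induction we find $n/4$ coordinates of $Z$ at mutual $L^2$ distance at least $\frac12$. Sudakov's minoration \cite[Theorem 3.18]{LT} states that $N$ jointly Gaussian variables at mutual distance at least $\frac12$ have expected maximum at least $c\sqrt{\log N}$. This gives the claim.
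\end{proof}

\section{Proof of Corollaries \ref{cor:limit}, \ref{cor:top} and \ref{cor:jsw}}

\subsection{Proof of Corollary \ref{cor:limit}}
The kernel $K$ is non-negative definite, being a limit of covariances. It lies in $\Cc^{s,s}$ with $s>0$, so by Kolmogorov's criterion it is the covariance of a continuous GRF $X$. Theorem \ref{thm:2} gives a coupling with
\[
\P(\|X-X_d\|_r>\e)\le2e^{-c\e^2/\delta_d^{2\theta}}\qquad\text{for all }\e>0.
\]
In particular $X$ is almost surely $\Cc^r$. On the event $\|X-X_d\|_r\le\e$, the condition $X\in A_{-\e}$ implies $X_d\in A$, which implies $X\in A_\e$.\qed

\subsection{Proof of Corollary \ref{cor:top}}
We use a net argument of Bulinskaya type, as in \cite{NS}. We may assume that $\delta$ is small. Put $R=C_1(\log\frac1\delta)^{1/2}$ and $\e=R\delta^{1/2}$, with $C_1$ large, and couple the fields by Theorem \ref{thm:1} with $r=1$. By Fernique's theorem $\|X\|_2$ has Gaussian tails. So outside an event of probability $C\delta$ we have $\|X-Y\|_1\le\e$ and $\|X\|_2\le R$.

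If the segment from $X$ to $Y$ lies in $\mathcal U$, then both fields belong to $A$ or neither does. Otherwise some map on the segment has a singular zero. Then, in one of the fixed charts, there are a point $p$ and a unit vector $v\in\R^k$ with $|X(p)|+|v^Td_pX|\le C\e$.

Take an $\e$-net of the pairs $(p,v)$, with at most $C\e^{-(m+k-1)}$ elements. Since $\|X\|_2\le R$, some element of the net satisfies $|X(p)|+|v^Td_pX|\le CR\e$. By nondegeneracy and compactness, the vector $(X(p),v^Td_pX)\in\R^{k+m}$ has a density bounded uniformly in $(p,v)$. The probability of this event is therefore at most
\[
C\e^{-(m+k-1)}(R\e)^{m+k}=CR^{m+k+1}\delta^{1/2}.\qed
\]

\subsection{Proof of Corollary \ref{cor:jsw}}
Let $\sigma>\frac m2$. Multiply both fields by a smooth cutoff equal to $1$ near $\overline{U'}$, and view them on a torus. The difference $D$ of their covariances is then in $\Cc^\sigma(\T^m\times\T^m)$. The functionals $g\mapsto\Delta_jg(x)$, $x\in\Gamma_j$, of Lemma \ref{lem:disc} are defined on distributions. They determine each $\Delta_jg$ linearly, and part (b) of the lemma remains valid. For functionals $L,L'$ of levels $j,l$, use part (a) in the variable of higher level, and boundedness on $\Cc^0$ in the other. This gives
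\[
|(L\otimes L')D|\le C2^{-\sigma\max\{j,l\}}\le C2^{-(j+l)\sigma/2}.
\]

Apply Lemma \ref{lem:rank} to the first $J$ levels, listed in increasing order, and take a narrow limit as $J\to\infty$. We get a jointly Gaussian coupling in which $L(X-Y)$ has variance at most $C2^{j(m/2-\sigma)}$ at level $j$. Hence
\[
\E\{[X-Y]_j\}\le C\sqrt{j+1}\;2^{-j(\sigma/2-m/4)},
\]
and Lemma \ref{lem:disc}(b) proves the first assertion.

Let $\sigma<\frac m2$. By \cite{Daub} there is a compactly supported $\psi\in\Cc^m(\R^m)$ of mean zero such that the functions $2^{jm/2}\psi_{j\nu}$ are orthonormal, where $\psi_{j\nu}(x)=\psi(2^jx-\nu)$. Let $\xi^j,\eta^j$ be the pairs associated with $H_{2^{jm}}$, independent for different $j\geq1$. With $\nu\in\{0,\dots,2^j-1\}^m$, set
\[
X=\sum_{j,\nu}\xi^j_\nu\psi_{j\nu},\qquad Y=\sum_{j,\nu}\eta^j_\nu\psi_{j\nu}.
\]
Level $j$ has expected $H^{-1}$ norm $O(2^{-j})$. It contributes $O(2^{-jm/2})$ to the $L^1$ norm of each covariance. Since its supports have bounded overlap, it contributes $O(2^{j(\sigma-m/2)})$ to the $\Cc^\sigma$ norm of their difference. So the hypotheses hold.

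Under any coupling, on the event $X-Y\in L^2$, Bessel's inequality and \eqref{eq:orth} give
\[
\|X-Y\|_{L^2}^2\ge\sum_j2^{-jm}|\xi^j-\eta^j|^2\ge\sum_j2^{-jm}|\xi^j|^2.
\]
The terms of the last series tend to $\frac12$ almost surely, so this event has probability zero.\qed

\begin{thebibliography}{99}

\bibitem{ALO} Z.~Allen-Zhu, Z.~Liao and L.~Orecchia. Spectral sparsification and regret minimization beyond matrix multiplicative updates. In \emph{Proceedings of STOC}, 2015.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BM} D.~Beliaev and R.~W.~Maffucci. Coupling of stationary fields with application to arithmetic waves. arXiv:1912.09470.

\bibitem{CMU1} M.~D.~Cattaneo, R.~P.~Masini and W.~G.~Underwood. Yurinskii's coupling for martingales. \emph{Ann. Statist.}, 53, 2025.

\bibitem{CMU2} M.~D.~Cattaneo, R.~P.~Masini and W.~G.~Underwood. Higher-order Yurinskii coupling. arXiv:2611.41795.

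\bibitem{Daub} I.~Daubechies. Orthonormal bases of compactly supported wavelets. \emph{Comm. Pure Appl. Math.}, 41:909--996, 1988.

\bibitem{DNPR} G.~Dierickx, I.~Nourdin, G.~Peccati and M.~Rossi. Small scale CLTs for the nodal length of monochromatic waves. \emph{Comm. Math. Phys.}, 397, 2023. arXiv:2005.06577.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.}, 48, 2020.

\bibitem{FHMNP} S.~Favaro, B.~Hanin, D.~Marinucci, I.~Nourdin and G.~Peccati. Quantitative CLTs in deep neural networks. arXiv:2307.06092.

\bibitem{JSW} J.~Junnila, E.~Saksman and C.~Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.}, 29, 2019. arXiv:1808.06838.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LS} A.~Lerario and M.~Stecconi. Differential topology of Gaussian random fields. arXiv:1902.03805.

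\bibitem{NS} F.~Nazarov and M.~Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{Zh. Mat. Fiz. Anal. Geom.}, 12(3):205--278, 2016.

\bibitem{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. arXiv:2211.05509.

\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289:679--706, 1985.

\end{thebibliography}

\end{document}
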